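\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cF}{{\cal F}}
\newcommand{\cD}{{\cal D}}
\newcommand{\Fid}{F_{\rm id}}
\begin{document}

\title{The Two-Atom Picture of Atom-Molecule Quantum Beats above and below the Condensation Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-atom calculation is proved to give the response of a dilute Bose gas to a magnetic field pulse near a Feshbach resonance, to leading order in the density $n$ and in the thermodynamic limit. The gas starts in its exact interacting ground state, or in its Gibbs state at any fixed $T/T_c$. The pulse may have any shape and may cross the resonance. The molecule fraction, the momentum distribution of the burst atoms and the absorbed energy are two-atom quantities multiplied by $(2-f_c^2)n$, where $f_c$ is the condensate fraction of the ideal gas. This fixes the rescaled trap frequency of the model of Borca, Blume and Greene \cite{Borca03}. It also shows that the beats persist above $T_c$, with the same phase and visibility and with twice the zero-temperature amplitude.
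\end{abstract}

\maketitle

\section{Introduction}

Two magnetic field pulses near a Feshbach resonance split a Bose-Einstein condensate of $^{85}$Rb into a remnant condensate, a burst of fast atoms, and weakly bound molecules. The populations beat at the molecular binding frequency \cite{Donley02}. The first explanations used approximate field theories \cite{Kokel02,Kohler03}. Borca, Blume and Greene \cite{Borca03} then found that much of the signal is reproduced by two atoms in a fictitious trap, whose frequency is scaled to mimic the density. They treated the ramps as sudden and supported the scaling by a pair-counting estimate.

Later work sharpened this picture. G\'oral {\it et al.} \cite{Goral05} averaged two-atom transition probabilities over all pairs, and Sykes {\it et al.} \cite{Sykes14} used a trapped pair to describe quenches to resonance. Corson and Bohn \cite{Corson15} proposed normalizing the two-atom wave function to the short-distance correlations of the initial gas, and tested this rule against a variational calculation at zero temperature. Two-atom dynamics has also been used to describe fast sweeps in Fermi gases \cite{Maty08}. These treatments do not bound the many-body terms that they omit. The closest rigorous work known to us is that of Erd\H{o}s, Michelangeli and Schlein \cite{EMS09}. They proved that two-body correlations form dynamically, for a repulsive potential in the Gross-Pitaevskii scaling and an uncorrelated initial state. A recent treatment of the thermodynamic limit \cite{Ferretti25} concerns weak coupling and nearly pure condensates.

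In this paper we derive the two-atom picture from the many-body Schr\"odinger equation, starting from the true equilibrium state of the interacting gas. This proves the calibration of Ref.~\cite{Corson15} for the potentials considered here and extends it to temperatures of order $T_c$. There are three obstacles. The initial wave function is unknown, so there is no explicit state to expand about. The thermal kinetic energy per atom, of order $n^{2/3}$, is much larger than the signal, which is of order $n$. Finally, a potential that binds two atoms may bind larger clusters.

Our one substantial input is the leading term of the free energy \cite{Dyson57,LY98,Seiringer08,Yin10}, whose bunching factor $2-f_c^2$ goes back to Ref.~\cite{HYL57}. We also borrow several ideas: nearest-neighbour distances \cite{Dyson57}, the use of entropy to control a time evolution \cite{Yau91}, the energy-entropy balance of Gibbs states \cite{Araki77}, and the localization of energy \cite{LS02}. The proof never needs to know whether the gas is condensed.

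This paper is organized as follows. Section 2 solves the two-atom problem formally and states the result. Section 3 bounds the kinetic energy of atoms that are close to others, and Section 4 shows that isolated pairs follow the two-atom equation. Section 5 finds the state of these pairs in equilibrium. Section 6 shows that larger clusters are negligible. Section 7 draws the consequences for the frequency rescaling and the beats, and Section 8 concludes.

\section{Two Interacting Atoms and Their Relation to the Gas}

We set $\hbar=2m=1$ and use the range of the interaction as the unit of length. The potential $V(r,B)$ is real, radial, smooth in both arguments, and zero for $|r|\ge1$. The field $B$ lies in a compact interval. The pulse $B(t)$, $0\le t\le t_f$, is piecewise continuously differentiable. Jumps are allowed, and they contribute finite differences in place of time integrals to the energy balances below. We write $V_t=V(\cdot,B(t))$, with $V_0$ the potential before the pulse.

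We make two assumptions. First, $V_0\ge0$ and $V_0(0)>0$. Second, the potential is superstable \cite{Ruelle70}: there are constants $c_0,C_0>0$ such that, for every $B$ and any $M$ points,
\begin{equation}
\sum_{i<j}V(x_i-x_j,B)\ge c_0W-C_0M .
\label{stable}
\end{equation}
Here $W$ is the number of pairs closer than $1$. By periodic repetition, Eq.~(\ref{stable}) also holds in a periodic box.

These assumptions allow a resonance. Take a repulsive core in $|r|<1/4$ and a well in $1/2<|r|<1$, whose depth runs from zero to a value that binds a wave function confined to this shell. A sufficiently high core then gives Eq.~(\ref{stable}) without removing the bound state.

The relative motion of two atoms has the Hamiltonian $h_t=-2\Delta+V_t$. Let $\psi_0>0$ be the zero-energy solution, $h_0\psi_0=0$, which equals $1-a/|r|$ for $|r|\ge1$. Let $\psi_t$ solve
\begin{equation}
\ii\partial_t\psi_t=h_t\psi_t .
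\label{two}
\end{equation}
The propagator $U(t,s)$ of this equation preserves the Schwartz class, as one sees by commuting derivatives and then powers of $r$ through $h_t$. The difference $\psi_t-\psi_0$ has the compactly supported source $(V_t-V_0)\psi_0$, so it is a Schwartz function. The two-atom energy satisfies
\begin{equation}
\fl
e(t)=\int\left(2|\nabla\psi_t|^2+V_t|\psi_t|^2\right),\qquad
e(0)=8\pi a,\qquad
\dot e=\int\dot V_t|\psi_t|^2 .
\label{twoenergy}
\end{equation}

Now consider $N$ bosons in a periodic cube of side $L$, with $n=N/L^3$ and
\begin{equation}
H_t=\sum_ip_i^2+\hat V_t,\qquad \hat V_t=\sum_{i<j}V_t(x_i-x_j).
\end{equation}
The initial state is the canonical Gibbs state of $H_0$ at temperature $T=\tau n^{2/3}$, with $\tau\ge0$ fixed. For $\tau=0$ it is the ground state. We define
\begin{equation}
\fl
T_c=4\pi\left(\frac{n}{\zeta(3/2)}\right)^{2/3},\qquad
f_c=\max\{0,1-(T/T_c)^{3/2}\},\qquad g=2-f_c^2 .
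\end{equation}
The thermodynamic limit is always taken first. Thus $A=o(nN)$ means that $\lim_{n\to0}\limsup_{L\to\infty}|A|/(nN)=0$.

{\it Our result is the following. Let $O$ be a bounded operator on the relative coordinate that acts within some ball, or let $O=|u\ra\la u|$ with $u$ a Schwartz function (truncated at $|r|=L/4$). Let $b(p)$ be bounded, continuous and zero near $p=0$. Then, at every time $t\le t_f$,}
\begin{eqnarray}
\Big\la\sum_{i\ne j}O_{ij}\Big\ra_t=g\,nN\,\la\psi_t,O\psi_t\ra+o(nN),
\label{res1}\\
\Big\la\sum_ib(p_i)\Big\ra_t=g\,nN\int b(p)|\hat\psi_t(p)|^2\frac{\dd^3p}{(2\pi)^3}+o(nN),
\label{res2}\\
\la H_t\ra_t-\la H_0\ra_0=\frac12\,g\,nN\,[e(t)-8\pi a]+o(nN).
\label{res3}
\end{eqnarray}
When $u$ is a molecular bound state, the left side of Eq.~(\ref{res1}) is the usual count of atoms in molecules \cite{Kohler03}. Equation (\ref{res2}) describes the burst.

We use the following published result. For every smooth, radial, non-negative potential of finite range with scattering length $a$, the free energy $F$ and its ideal-gas value $\Fid$ obey
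\begin{equation}
F-\Fid=4\pi a\,g\,nN+o(nN).
\label{free}
\end{equation}
For $\tau>0$ the lower bound is due to Seiringer \cite{Seiringer08} and the upper bound to Yin \cite{Yin10}. For $\tau=0$ see Refs.~\cite{Dyson57,LY98}.

Below, $C$ denotes constants that may depend on $V$, the pulse, $\tau$ and the test functions, but not on $n$, $L$ or the radii $R$ and $\rho$. Bounds are meant for small $n$ and large $L$. We represent a mixed state by a symmetric wave function $\Psi$ with values in an auxiliary Hilbert space.

\section{Kinetic Energy near Other Atoms}

Let $\delta_i$ be the distance from atom $i$ to its nearest neighbour. Let $D_\rho$ and $Q_\rho$ be the mean numbers of atoms that have, respectively, at least one and at least two others within distance $\rho$. Besides the total kinetic energy $K$, we need its local part
\begin{equation}
K_R=\sum_i\int_{\delta_i<R}|\nabla_i\Psi|^2 .
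\end{equation}
Our aim is to show that $K_R$ is of order $nN$ throughout the pulse, although $K$ is of order $n^{2/3}N$.

We begin with a Poincar\'e inequality. Let $\varphi$ have mean $c$ on a ball of radius $\rho\ge1$ about the origin. The Sobolev inequality $\|\varphi-c\|_6\le C\|\nabla\varphi\|_2$ is scale invariant, and $V_0$ is bounded below near the origin. Hence, with all integrals over the ball,
\begin{equation}
|c|^2+\rho^{-3}\int|\varphi|^2\le C\int\left(|\nabla\varphi|^2+V_0|\varphi|^2\right).
\label{ball}
\end{equation}
Now take any finite set of centres $y_k$, and let $d(x)$ be the distance to this set. Choose a maximal subset with mutual distances at least $\rho$. The balls of radius $2\rho$ about these points cover $\{d<\rho\}$ and have bounded overlap, so
\begin{equation}
\int_{d<\rho}|\varphi|^2\le C\rho^3\int_{d<2\rho}\Big(|\nabla\varphi|^2+\sum_kV_0(x-y_k)|\varphi|^2\Big).
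\label{poincare}
\end{equation}
Applied to each atom, with the others as centres, this gives
\begin{equation}
D_\rho\le C\rho^3\big(K_{2\rho}+\la\hat V_0\ra\big).
\label{doubles}
\end{equation}

Next we separate the slow thermal motion. Choose a smooth radial probability density $k$ in the unit ball with $0\le\hat k\le1$. Then $1-\hat k(p)$ is comparable to $\min(1,p^2)$. Set
\begin{equation}
\fl
\ell=n^{-1/5},\qquad k_\ell(x)=\ell^{-3}k(x/\ell),\qquad
K^>=\Big\la\sum_ip_i^2\,[1-\hat k(\ell p_i)]^2\Big\ra .
\end{equation}
We claim that, in any state and for $1\le R\le\ell$,
\begin{equation}
\sqrt{K_R}\le\sqrt{K^>}+\left[CR^3\ell^{-2}\ln\ell\,\big(K+\la\hat V_0\ra\big)\right]^{1/2}.
\label{split}
\end{equation}
To see this, write $\nabla_i\Psi=(\nabla_i\Psi-k_\ell*\nabla_i\Psi)+\nabla k_\ell*\Psi$, with convolution in $x_i$. The first part gives $K^>$. The square of the second is at most $C\ell^{-5}$ times the integral of $|\Psi|^2$ over a ball of radius $\ell$. Integrating over $\{\delta_i<R\}$ and exchanging the two integrals bounds its contribution by
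\[
CR^3\ell^{-2}\Big\la\sum_i\min(1,m_i/\ell^3)\Big\ra ,
\]
where $m_i$ is the number of other atoms within $2\ell$ of atom $i$.

Tile the box by cubes with side between $8\ell$ and $9\ell$. The balls of radius $\delta_i/2$ about the atoms are disjoint. In a cube with $M\ge2$ atoms we therefore have $\delta_i<16\ell$ and $\sum(1+\delta_i)^3\le C(M+\ell^3)$. The Cauchy-Schwarz inequality then gives
\[
M\min(1,M/\ell^3)\le C\sum(1+\delta_i)^{-3}.
\]
If the tiling is translated at random, a given ball of radius $2\ell$ lies inside one cube with probability at least $1/8$. Averaging over translations, we find
\[
\Big\la\sum_i\min(1,m_i/\ell^3)\Big\ra\le C\Big\la\sum_{\delta_i<16\ell}(1+\delta_i)^{-3}\Big\ra\le C\sum_\rho\rho^{-3}D_\rho ,
\]
where $\rho=1,2,4,\ldots$ runs up to $32\ell$. Equation (\ref{doubles}) now proves Eq.~(\ref{split}).

To bound $K^>$ we use the entropy $S$, which the pulse conserves. Define
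\begin{equation}
\cF(t)=K(t)-TS-\Fid\ge0 .
\end{equation}
Let $\lambda(p)$ be a dispersion with $\epsilon p^2\le\lambda(p)\le p^2$, and let $\Fid[\lambda]$ be the corresponding ideal free energy. The Gibbs variational principle gives
\[
\Big\la\sum_i[p_i^2-\lambda(p_i)]\Big\ra\le\cF+\Fid-\Fid[\lambda].
\]
At any chemical potential $\mu\le0$, the occupation numbers of all dispersions between $\lambda$ and $p^2$ are at most $(\ee^{\epsilon p^2/T}-1)^{-1}$. Hence
\[
\limsup_{L\to\infty}\frac{\Fid-\Fid[\lambda]}{L^3}\le\int\frac{p^2-\lambda(p)}{\ee^{\epsilon p^2/T}-1}\,\frac{\dd^3p}{(2\pi)^3}.
\]
At $T=0$ both ideal energies vanish. We take first $\lambda=p^2/2$ and then $\lambda=p^2-(1-\epsilon)p^2[1-\hat k(\ell p)]^2$. In the second case the integral is at most $C_\epsilon\ell^4T^{9/2}$. The results are
\begin{equation}
K\le2\cF+Cn^{2/3}N,\qquad(1-\epsilon)K^>\le\cF+C_\epsilon n^{6/5}N .
\label{entropy}
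\end{equation}
Since $\ell^{-2}n^{2/3}\ln\ell=o(n)$, Eqs.~(\ref{split}) and (\ref{entropy}) give, for each fixed $R$,
\begin{equation}
K_R\le C\big(\cF+\la\hat V_0\ra\big)+o(nN),
\label{local}
\end{equation}
uniformly in time.

It remains to follow the growth of $\cF$. Let $\eta$ equal $1$ on $[0,1]$, fall linearly to $0$ at $2$, and vanish beyond. For $q=1,2$ put
\[
A_{q,\rho}=\sum_i\eta\big(\delta_i^{(q)}/\rho\big)^2 ,
\]
where $\delta_i^{(q)}$ is the distance to the $q$th nearest neighbour.

An atom $j$ is the first or second neighbour of only a bounded number of atoms. Indeed, finitely many cones with apex $x_j$ and opening less than $60^\circ$ cover space, and each contains at most two such atoms, apart from configurations of measure zero. It follows that $\sum_j|\nabla_jA_{q,\rho}|^2\le C\rho^{-2}A_{q,\rho}$. Also, $\nabla_jA_{q,\rho}=0$ unless $\delta_j<2\rho$. The continuity equation therefore yields
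\begin{equation}
\left|\frac{\dd}{\dd t}\sqrt{\la A_{q,\rho}\ra}\right|\le\frac{C}{\rho}\sqrt{K_{2\rho}} .
\label{flux}
\end{equation}

Atoms with $\delta_i\ge1$ do not interact. Applying Eq.~(\ref{stable}) to the others gives $\hat V_t\ge c_0W-C_0A_{1,1}$. Thus
\[
{\cal G}=\cF+\la\hat V_t\ra+(C_0+1)\la A_{1,1}\ra\ge\cF+c_0\la W\ra+\la A_{1,1}\ra .
\]
Conservation of entropy gives the exact balance
\begin{equation}
\frac{\dd}{\dd t}\big(\cF+\la\hat V_t\ra\big)=\la\partial_t\hat V_t\ra ,
\label{balance}
\end{equation}
whose right side is at most $C|\dot B|\la W\ra$. With Eqs.~(\ref{local}) and (\ref{flux}), and $\hat V_0\le CW$, we obtain $\dot{\cal G}\le C(1+|\dot B|){\cal G}+o(nN)$.

Initially $\cF+\la\hat V_0\ra=F-\Fid$, so Eqs.~(\ref{free}), (\ref{doubles}) and (\ref{local}) give ${\cal G}(0)\le CnN$. By Gronwall's inequality, $\cF+\la W\ra\le CnN$ throughout the pulse. Returning to Eqs.~(\ref{split}) and (\ref{entropy}) and letting $\epsilon\to0$, we conclude that for each fixed $R$
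\begin{equation}
K_R\le K^>+o(nN)\le\cF+o(nN)\le CnN .
\label{apriori}
\end{equation}

We also need a crude bound valid at all distances. Dividing space into cells of diameter less than $1$ shows that any $M$ points, $W$ of whose pairs are closer than $1$, satisfy
\begin{equation}
\#\{\mbox{pairs closer than }\rho\}\le C\rho^3(M+W),\qquad\rho\ge1 .
\label{geometry}
\end{equation}
Equations (\ref{doubles}) and (\ref{split}) give $D_\rho\le C\rho^6nN$ for $2\rho\le\ell$. For larger $\rho$ this follows from $D_\rho\le N=\ell^5nN$. Applying Eq.~(\ref{geometry}) to the atoms with $\delta_i<\rho$, we have, for all $\rho\ge1$,
\begin{equation}
D_\rho\le C\rho^6nN,\qquad\la\#\{\mbox{pairs closer than }\rho\}\ra\le C\rho^9nN .
\label{crude}
\end{equation}

\section{Isolated Pairs near a Feshbach Resonance}

Fix $R\ge4$. For a pair of atoms, let $X$ be the midpoint, $r$ the relative coordinate, and $d$ the distance from $X$ to the nearest other atom. We call the pair {\it isolated} if $|r|<R/2$ and $d>R$. An isolated pair interacts with no other atom. Two isolated pairs share no atom, and their midpoints are more than $3R/4$ apart.

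From now on, when a quantity depends on $R$, the symbols $o(nN)$ and $o(1)$ include a final limit $R\to\infty$, taken after $n\to0$.

Let $\theta=1-\eta(d/R)$, which rises from $0$ at $d=R$ to $1$ at $d=2R$. Let $\chi(r)=\chi_1(r/R)$ be a smooth cutoff that equals $1$ for $|r|\le R/4$ and vanishes for $|r|\ge R/2$. For a Schwartz function $u$, we single out atoms $1$ and $2$ and define
\begin{equation}
\fl
G_u(X,x_3,\ldots,x_N)=\int\chi(r)\,\overline{u(r)}\,\Psi\,\dd^3r,\qquad
M_u=N(N-1)\|\theta G_u\|^2 .
\end{equation}
Thus $M_u$ counts the atoms in isolated pairs of internal state $u$, and $\sqrt{M_u}$ is a seminorm in $u$.

Evolve $u$ backwards from time $t$ by setting $u_s=U(s,t)u$. In the region $d>R$, the function $G=G_{u_s}(s)$ obeys
\[
\ii\partial_sG=\Big(-\frac12\Delta_X+H_{\rm rest}\Big)G+J .
\]
Here $H_{\rm rest}$ is the Hamiltonian of atoms $3,\ldots,N$, and $J$ is the overlap of $\Psi$ with $[h_s,\chi]u_s$. This last function has norm at most $CR^{-4}$, because $u_s$ decays rapidly. Integration by parts gives
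\[
\left|\frac{\dd}{\dd s}\|\theta G\|\right|\le\|\nabla_X\theta\cdot\nabla_XG\|+2\Big\|\sum_{j\ge3}\nabla_j\theta\cdot\nabla_jG\Big\|+\|\theta J\| .
\]

The gradients of $\theta$ are at most $1/R$ and vanish unless $R<d<2R$. Only the atom nearest to $X$ contributes to the sum, and it has $\delta_j<3R$. A given atom belongs to at most one isolated pair, and lies within $2R$ of the midpoints of a bounded number of them. Applying the Cauchy-Schwarz inequality in $r$ and summing over pairs, we obtain
\begin{equation}
\fl
\left|\sqrt{M_u(t)}-\sqrt{M_{u_0}(0)}\right|\le C\int_0^t\left(\frac{\sqrt{K_{3R}}}{R}+\frac{\sqrt{D_R}}{R^4}\right)\dd s\le\frac{C}{R}\sqrt{nN}.
\label{transport}
\end{equation}
The first inequality holds for any initial state. The second uses Eqs.~(\ref{apriori}) and (\ref{crude}).

\section{Pairs in the Equilibrium Gas}

We now prove that the initial state satisfies
\begin{equation}
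M_u(0)=g\,nN\,|\la u,\psi_0\ra|^2+o(nN).
\label{initial}
\end{equation}
Stationarity fixes the shape of the pair wave function. The free energy and the energy-entropy balance fix its normalization.

{\it Shape.} Suppose that $\la u,\psi_0\ra=0$, and put $u^s=\ee^{\ii sh_0}u$. Then $\la u^s,\psi_0\ra=0$ for all $s$. The Gibbs state is stationary when the field is held fixed, so Eq.~(\ref{transport}) gives
\begin{equation}
M_u(0)=M_{u^s}(0)+o(nN),
\label{stationary}
\end{equation}
uniformly for $s$ in any fixed interval $[0,s_1]$.

At fixed $X,x_3,\ldots,x_N$, regard a component of $\Psi$ as a function $\varphi(r)$ on the ball $|r|<R/2$. Let $c$ be its mean, and let $E_\varphi$ be the integral of $|\nabla\varphi|^2+V_0|\varphi|^2$ over this ball. By scaling from the unit ball, $\varphi-c$ has a compactly supported extension whose gradient norm is larger by at most a constant factor. Adding back $c$, we can write the extension of $\varphi$ as $c\psi_0+\xi$. Here $\xi$ tends to zero at infinity, and Eq.~(\ref{ball}) gives $|c|^2+\|\nabla\xi\|^2\le CE_\varphi$.

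The term $c\psi_0$ is orthogonal to $u^s$, and removing the cutoff $\chi$ costs only the tail of $u^s$. Therefore
\[
\left|\int\chi\,\overline{u^s}\,\varphi\right|\le|\la\ee^{\ii sh_0}v,h_0^{1/2}\xi\ra|+\frac{C_{s_1}}{R}\sqrt{E_\varphi},\qquad v=h_0^{-1/2}u .
\]
The vector $v$ is square integrable because $h_0\ge-2\Delta$ in three dimensions, and $\|h_0^{1/2}\xi\|^2\le CE_\varphi$.

The operator $h_0$ has no eigenvalues. Positivity of $V_0$ excludes those at or below zero, and Kato's theorem excludes positive ones \cite{RS}. By Wiener's theorem \cite{RS}, the time average
\[
\frac1{s_1}\int_0^{s_1}|\ee^{\ii sh_0}v\ra\la\ee^{\ii sh_0}v|\,\dd s
\]
then has a Hilbert-Schmidt norm $\sigma(s_1)$ that tends to zero as $s_1\to\infty$.

The weighted sum of $E_\varphi$ over isolated pairs is at most $C(K_R+\la\hat V_0\ra)\le CnN$. Averaging Eq.~(\ref{stationary}) over $s$ thus gives $M_u(0)\le C\sigma(s_1)nN+o(nN)$. Letting $s_1\to\infty$ proves Eq.~(\ref{initial}) for every $u$ orthogonal to $\psi_0$. Since $\sqrt{M_u}$ is a seminorm, it remains to treat one function $u_*$ with $\la u_*,\psi_0\ra=1$.

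{\it Normalization.} Let ${\cal B}$ be a closed ball about the origin on which $V_0>0$. If $v$ is smooth, radial and supported in ${\cal B}$, then Eq.~(\ref{free}) applies to $V_0+\epsilon v$ for small $\epsilon$ of either sign. The free energy is concave in $\epsilon$, and $8\pi\,\dd a/\dd\epsilon=\int v\psi_0^2$ at $\epsilon=0$. Bounding the derivative of the free energy by its two difference quotients, and taking $n\to0$ before $\epsilon\to0$, gives
\begin{equation}
\Big\la\sum_{i\ne j}v(x_i-x_j)\Big\ra_0=g\,nN\int v\psi_0^2+o(nN).
\label{hellmann}
\end{equation}
This counts all close pairs. We must show that almost all of them are isolated.

Let $a_x$ be the annihilation operator, and put $\Phi=a_xa_y\Psi$ and $\tilde\Phi=\Phi/\psi_0(r)$. Let $\Omega=\sum_j[V_0(x-x_j)+V_0(y-x_j)]$ be the interaction with the remaining atoms. Choose a smooth radial $w(r)$ supported in ${\cal B}$ and equal to $1$ on a smaller ball ${\cal B}'$. We consider
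\begin{eqnarray*}
I&=&{\rm Re}\int\!\!\int w^2\,\Big\la\Phi,\Big(-\frac12\Delta_X+h_0+\Omega\Big)\Phi\Big\ra\,\dd^3X\dd^3r ,\\
\cD&=&\int\!\!\int w^2\Big(2\psi_0^2\|\nabla_r\tilde\Phi\|^2+\frac12\|\nabla_X\Phi\|^2+\la\Phi,\Omega\Phi\ra\Big)\dd^3X\dd^3r .
\end{eqnarray*}
Integration by parts shows that $\cD-I$ is the left side of Eq.~(\ref{hellmann}), with $v=\psi_0^{-2}\nabla\cdot(\psi_0^2\nabla w^2)$. For this function $\int v\psi_0^2=0$, so
\begin{equation}
\cD=I+o(nN).
\label{DI}
\end{equation}

The quantity $I$ measures the energy released when a pair is removed, since
\[
[a_xa_y,H_0]=\Big(-\frac12\Delta_X+h_0+\Omega\Big)a_xa_y .
\]
In equilibrium this energy is small. Let $T>0$, let $Z_M$ be the partition function of $M$ atoms, and let $P$ annihilate two atoms. Insert energy eigenstates and apply $E\le T(s+\ee^{E/T-s})$ to the energy differences. For any real $s$ this gives
\begin{equation}
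\la P^\dagger[P,H_0]\ra_N\le Ts\la P^\dagger P\ra_N+T\ee^{-s}\frac{Z_{N-2}}{Z_N}\la PP^\dagger\ra_{N-2},
\label{eeb}
\end{equation}
where the subscripts denote Gibbs states with the stated atom numbers.

The ratio of partition functions is bounded. In the sum over permutations for $Z_M$ all terms are positive, so we may keep only those that fix the last atom. The Peierls-Bogoliubov inequality then gives, for $M\le N$,
\[
Z_M\ge M^{-1}Z_{M-1}Z_1\exp\Big(-\frac nT\int V_0\Big).
\]
Since $Z_1\ge L^3(T/4\pi)^{3/2}$ and $T=\tau n^{2/3}$, we have $Z_{N-2}/Z_N\le C$.

We let $P=P_{z,\nu}$ annihilate a pair with wave function $\beta(X-z)w(r)e_\nu(X-z,r)$. Here $\beta$ is real, smooth and normalized in the unit ball, and the $e_\nu$, $\nu\in{\mathbb Z}^6$, are the orthonormal plane waves on $[-1,1]^6$. We take $s=3\ln(1/n)+|\nu|$, sum Eq.~(\ref{eeb}) over $\nu$, and integrate $z$ over the box. By completeness the left side becomes $I$.

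For the first term on the right, $|\nu|\le1+|\nu|^2$ bounds the sum by a local $H^1$ norm of $w\Phi$. Its integral over $z$ is at most $C(\cD+\la\hat V_0\ra)$.

For the second term, $\la PP^\dagger\ra\le C\la(1+{\cal N}_z)^2\ra$, where ${\cal N}_z$ counts the atoms within distance $2$ of $z$. Since $V_0$ is bounded below near the origin, the integral of this over $z$ is at most $C(L^3+N+\la\hat V_0\ra_{N-2})$. By Eq.~(\ref{free}) this is at most $CL^3$. Altogether,
\[
I\le CT\ln(1/n)\,(\cD+nN)+CTn^3L^3 .
\]

At $T=0$ every energy difference is at most $E_N-E_{N-2}$, where $E_M$ is the ground state energy. The bosonic ground state is also the lowest state without symmetry, so adding two atoms at rest gives $E_N-E_{N-2}\le2n\int V_0$. Hence $I\le Cn^2N$. In both cases Eq.~(\ref{DI}) yields
\begin{equation}
\cD=o(nN).
\label{Dsmall}
\end{equation}

We apply Eq.~(\ref{poincare}) in the variable $X$, with centres $x_j-r/2$ and $\rho=3R$. It shows that the region $d<2R$ contributes at most $CR^3\cD$ to $\int\!\!\int w^2\|\Phi\|^2$. This is $o(nN)$ for each fixed $R$, so $\theta$ may be replaced by $1$ for pairs with $r\in{\cal B}'$.

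Choose a nonzero smooth radial $v\ge0$ supported in ${\cal B}'$, and let $u_*=v\psi_0/\int v\psi_0^2$. The overlap $\bar\Phi=\int u_*\Phi\,\dd^3r$ is the mean of $\tilde\Phi$ with weight $v\psi_0^2$. By Poincar\'e's inequality on ${\cal B}'$,
\[
0\le\int\!\!\int v\|\Phi\|^2-\Big(\int v\psi_0^2\Big)\int\|\bar\Phi\|^2\dd^3X\le C\cD .
\]
Equations (\ref{hellmann}) and (\ref{Dsmall}) now give $M_{u_*}(0)=g\,nN+o(nN)$. This completes the proof of Eq.~(\ref{initial}).

Since $\la U(0,t)u,\psi_0\ra=\la u,\psi_t\ra$, Eq.~(\ref{transport}) carries the result to all times:
\begin{equation}
M_u(t)=g\,nN\,|\la u,\psi_t\ra|^2+o(nN).
\label{weak}
\end{equation}

\section{Exclusion of Many-Body Effects through the Energy Balance}

Equation (\ref{weak}) concerns only isolated pairs. We now show that they already account for all the available energy, which leaves none for larger clusters.

Define their density matrix on $|r|<R/2$ by
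\[
\gamma(r,r')=\frac{N-1}{n}\int\theta^2\,\Psi(X,r,\ldots)\overline{\Psi(X,r',\ldots)}\,\dd^3X\dd^3x_3\cdots\dd^3x_N .
\]
Equation (\ref{weak}) says that $\gamma$ converges weakly to $g|\psi_t\ra\la\psi_t|$. By Eq.~(\ref{apriori}), its kinetic energy ${\rm Tr}\,\nabla\gamma\nabla^\dagger$ is bounded. By Eq.~(\ref{ball}), so is its trace on every fixed ball. Rellich's compactness theorem then gives convergence in trace norm on every fixed ball.

Next take $u$ in Eq.~(\ref{weak}) to run over the divergences of finitely many orthonormal, smooth, compactly supported vector fields. Bessel's inequality gives ${\rm Tr}\,\nabla\gamma\nabla^\dagger\ge g\|\nabla\psi_t\|^2-o(1)$. For a pair, $|\nabla_1\Psi|^2+|\nabla_2\Psi|^2=2|\nabla_r\Psi|^2+\frac12|\nabla_X\Psi|^2$. Thus Eq.~(\ref{apriori}) implies
\begin{equation}
\cF\ge g\,nN\|\nabla\psi_t\|^2+K'-o(nN).
\label{lower}
\end{equation}
Here $K'\ge0$ is the sum of two terms. One is the centre-of-mass kinetic energy of the isolated pairs. The other is the kinetic energy of atoms that have $\delta_i<R$ but belong to no isolated pair.

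At $t=0$, Eqs.~(\ref{twoenergy}) and (\ref{free}) give
\begin{equation}
\cF+\la\hat V_0\ra=\frac12\,g\,nN\,e(0)+o(nN).
\label{start}
\end{equation}
The isolated pairs have potential energy at least $\frac12g\,nN\int V_0\psi_0^2-o(nN)$. Comparison with Eq.~(\ref{lower}) shows that $K'+V'=o(nN)$ at $t=0$, where $V'$ is the potential energy of all other pairs.

This excludes triples at any fixed distance $\rho$. Fix an atom $i$, and take as centres those other atoms that have a neighbour, different from $i$, within $2\rho$. If $i$ has two neighbours within $\rho$, it is within $\rho$ of a centre. If it is within $2\rho$ of a centre and $R\ge6\rho$, it belongs to no isolated pair. Equation (\ref{poincare}) therefore gives $Q_\rho(0)\le C\rho^3(K'+V')=o(nN)$.

For later times, Eq.~(\ref{flux}) with $q=2$ gives, for every fixed $\rho'\ge\rho$,
\[
\sqrt{Q_\rho(t)}\le\sqrt{Q_{2\rho'}(0)}+\frac{C}{\rho'}\sqrt{nN}.
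\]
We let $n\to0$ and then $\rho'\to\infty$, and find
\begin{equation}
Q_\rho(t)=o(nN)\qquad\mbox{for every fixed }\rho .
\label{triples}
\end{equation}

A few large clusters could still contain many pairs. Join any two atoms closer than $1$, and call the connected components clusters. Let $Y$ be the mean number of pairs closer than $1$ in clusters of at least three atoms. These pairs have $\theta=0$. By Eq.~(\ref{stable}), their energy is at least $c_0Y-C_0Q_2$. The mean number of two-atom clusters with $\theta<1$ is at most $Q_{3R}$. Using Eq.~(\ref{triples}) and the convergence of $\gamma$, we obtain
\begin{eqnarray*}
\la\hat V_t\ra\ge\frac12\,g\,nN\int V_t|\psi_t|^2+c_0Y-o(nN),\\
\Big|\la\partial_t\hat V_t\ra-\frac12\,g\,nN\,\dot e\Big|\le C|\dot B|\,[Y+o(nN)].
\end{eqnarray*}
We insert these in the integral of Eq.~(\ref{balance}) and use Eqs.~(\ref{lower}) and (\ref{start}). The two-atom energy cancels, leaving
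\[
K'(t)+c_0Y(t)\le C\int_0^t|\dot B|\,Y\,\dd s+o(nN).
\]
All integrands are bounded by constant multiples of $nN$, so Fatou's lemma lets us take upper limits under the integrals. Gronwall's inequality then gives
\begin{equation}
\fl
Y=o(nN),\qquad K'=o(nN),\qquad\cF=g\,nN\|\nabla\psi_t\|^2+o(nN).
\label{saturated}
\end{equation}
Integrating the estimate for $\la\partial_t\hat V_t\ra$ proves Eq.~(\ref{res3}).

Now consider pairs closer than a fixed $\rho\le R$ that have $\theta<1$. Both atoms of such a pair have two neighbours within $3R$. By Eq.~(\ref{geometry}), the mean number of these pairs is at most $C\rho^3(Q_{3R}+Y)=o(nN)$. The operator $O_{ij}$ commutes with $\theta$, so the convergence of $\gamma$ proves Eq.~(\ref{res1}) when $O$ acts within a ball.

For $O=|u\ra\la u|$, the square root of the left side of Eq.~(\ref{res1}) is a seminorm in $u$. By Eq.~(\ref{crude}), the part of $u$ in a shell $\rho\le|r|<2\rho$ contributes at most $C\rho^{9/2}\sqrt{nN}$ times its norm. These terms are summable over $\rho=1,2,4,\ldots$ because $u$ decays rapidly. This proves Eq.~(\ref{res1}) in the remaining case.

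For the burst, let $\mu$ be a smooth compactly supported kernel. The operator $\hat\mu(p_1)$ sends $\Psi$ to
\[
\int\mu(y)\,\Psi(X-y/2,r-y,\ldots)\,\dd^3y .
\]
We bound $\sum_i\|\hat\mu(p_i)\Psi\|^2$ from below by keeping only configurations in which atom $i$ belongs to a pair with $|r|<\rho$ and $d>2R$. For large $R$ these pairs remain isolated under the shifts in the integral. Replacing $X-y/2$ by $X$ therefore makes an error of squared norm at most $CK'=o(nN)$.

What remains is convolution in $r$. The convergence of $\gamma$, with $2R$ in place of $R$, followed by $\rho\to\infty$, gives
\begin{equation}
\Big\la\sum_ib(p_i)\Big\ra\ge g\,nN\int b\,|\hat\psi_t|^2\frac{\dd^3p}{(2\pi)^3}-o(nN)
\label{burstlower}
\end{equation}
for $b=|\hat\mu|^2$, whenever $\mu=\Delta^2\mu_1$ with $\mu_1$ smooth and compactly supported.

Such functions $\hat\mu$ approximate any smooth function of compact support away from $p=0$, with error at most $\epsilon\min(1,p^4)$. Moreover, $\la\sum_i\min(1,p_i^8)\ra\le CK^>\le CnN$. Hence Eq.~(\ref{burstlower}) holds for all continuous $b\ge0$ of compact support away from $p=0$. By monotonicity it holds for all continuous $b$ with $0\le b\le p^2$ that vanish near $p=0$.

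For any such $b$, Eqs.~(\ref{apriori}) and (\ref{saturated}) also give
\[
\Big\la\sum_ib(p_i)\Big\ra\le[1+o(1)]K^>\le g\,nN\|\nabla\psi_t\|^2+o(nN).
\]
Apply this upper bound to $b+b'$, and Eq.~(\ref{burstlower}) to $b'$, where $b'$ is $p^2-b$ cut off near the origin. As the cutoff is removed we obtain the reverse of Eq.~(\ref{burstlower}). Linearity in $b$ completes the proof of Eq.~(\ref{res2}).

\section{Frequency Rescaling and Quantum Beats}

We now restore $\hbar$ and $m$. By Eq.~(\ref{res1}), the fraction of atoms that end in a molecular state $u$ is
\begin{equation}
f_{\rm mol}=(2-f_c^2)\,n\,|\la u,\psi_{t_f}\ra|^2+o(n).
\label{fmol}
\end{equation}

Compare this with two atoms in a trap of frequency $\omega'$, prepared in the oscillator ground state multiplied by $\psi_0$. The squared oscillator function at $r=0$ is $(m\omega'/2\pi\hbar)^{3/2}$. As $\omega'\to0$, the trap has a vanishing effect on the backward evolution of the rapidly decaying function $u$. The molecular probability is therefore $(m\omega'/2\pi\hbar)^{3/2}[\,|\la u,\psi_{t_f}\ra|^2+o(1)]$. The trapped pair reproduces the gas when
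\begin{equation}
\omega'=\frac{2\pi\hbar}{m}\left[(2-f_c^2)\,n\right]^{2/3}.
\label{omegap}
\end{equation}
At $T=0$ this agrees with the calibration of Ref.~\cite{Corson15}. The choice $\omega'=(\pi\hbar/m)(n/2)^{2/3}$ of Ref.~\cite{Borca03} gives a yield that, in the dilute limit, is too small by the factor $4\sqrt2\,(2-f_c^2)$.

For a double pulse, let the field be held for a time $t_{\rm evolve}$ at a value where there is one bound state $u_e$, with energy $-E_b$. Let $\psi_1$ be the two-atom wave function after the first pulse, and let $U_2$ be the propagator of the second. During the hold, $\la u_e,\psi_t\ra$ changes only by a phase. Equation (\ref{fmol}) becomes
\begin{equation}
\fl
f_{\rm mol}=(2-f_c^2)\,n\left|c(t_{\rm evolve})+\la u,U_2u_e\ra\la u_e,\psi_1\ra\,\ee^{\ii E_bt_{\rm evolve}/\hbar}\right|^2+o(n),
\label{beats}
\end{equation}
where $c$ is the amplitude carried by the part of $\psi_1$ orthogonal to $u_e$. The interference term is the quantum beat.

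Temperature enters Eqs.~(\ref{beats}) and (\ref{res2}) only through the prefactor. To leading order, the frequency, phase and visibility of the fringes are the same on both sides of $T_c$, and so is the shape of the burst spectrum. At equal density, the fringe amplitude above $T_c$ is twice its value at $T=0$. The beats alone are thus no evidence of condensation, although their amplitude measures $2-f_c^2$.

\section{Conclusions}

We have shown that two atoms determine the molecule number, the burst spectrum and the absorbed energy of a dilute Bose gas after a field pulse. The equilibrium state enters through the zero-energy scattering solution and the single number $(2-f_c^2)n$. The derivation uses neither the sudden approximation nor a closure of the many-body equations.

The result has definite limits. It concerns a uniform gas with a smooth single-channel potential that is repulsive before the pulse. The pulse is held fixed as $n\to0$, and no rate of convergence is obtained. The parameters of Ref.~\cite{Borca03} give $na^3\approx0.6$ at the closest approach to resonance, so we do not claim quantitative accuracy for the experiment of Ref.~\cite{Donley02}. Short pulses in more dilute clouds could test Eq.~(\ref{beats}) by comparing the fringes above and below $T_c$.

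\end{document}
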